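\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable failure of Condition R]{Tangent annuli and stable failure of Condition R}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32H40, 32W05}

\begin{abstract}
For every $n\ge2$, it is proven that Condition R fails on a nonempty open set of smoothly bounded domains in $\C^n$. Thus regularity of the Bergman projection is not a generic property. Such open sets contain star-shaped domains with real-algebraic boundary. They can also be reached from any smoothly bounded domain by a change near a single boundary point.
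\end{abstract}

\maketitle

\section{Introduction}

\noindent The following criterion was found by Bell and Ligocka \cite{BL} in 1980:

{\em A biholomorphic mapping between smoothly bounded domains in $\C^n$ extends to a diffeomorphism of the closures, provided that the Bergman projections of both domains preserve smoothness up to the boundary.}

This property of the Bergman projection is called {\em Condition R}. The criterion does not require pseudoconvexity, and for some years it was unknown whether Condition R holds on all smoothly bounded domains (see \cite[\S3]{BS2}). It holds on pseudoconvex domains of finite type \cite{Ca} and on several classes of nonpseudoconvex domains \cite{Ba82,Be}. Moreover, for regularity in any fixed Sobolev space there is no local obstruction in the boundary \cite{Ba86}.

The first counterexample, a nonpseudoconvex Hartogs domain in $\C^2$, is due to Barrett \cite{Ba84} (see also \cite{BF,BS1}). After the work of Kiselman \cite{Ki} and Barrett \cite{Ba92}, Christ \cite{Ch} showed that Condition R fails on the pseudoconvex worm domains as well. Sobolev irregularity of worm domains in higher dimensions was obtained in \cite{BSa}.

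These domains have a rotational symmetry, and their boundaries meet a coordinate hyperplane in a very special way. The proofs give no information about arbitrary small perturbations. This leaves the question whether Condition R holds for a {\em generic} smoothly bounded domain, or at least for a dense set of them. To our knowledge it has not been answered in any dimension $n\ge2$. We show that the answer is negative. Throughout, two domains are regarded as close if they have $C^\infty$-close defining functions.

\begin{Th}\label{main}
For every $n\ge2$, the domains satisfying Condition R are not dense among the smoothly bounded domains in $\C^n$.
\end{Th}

We prove a quantitative statement about the Bergman kernel $K_D$. Denote by $H^s$ the $L^2$-Sobolev spaces.

\begin{Def}
A smoothly bounded domain $D$ is {\em $(s,p)$-irregular} if, for all $Z^0$ outside a proper analytic subset of $D$, the function $K_D(\cdot,Z^0)$ belongs neither to $H^s(D)$ nor to $L^p(D)$. It is {\em stably $(s,p)$-irregular} if all domains sufficiently close to $D$ are $(s,p)$-irregular.
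\end{Def}

By the mean value property, $K_D(\cdot,Z^0)$ is the Bergman projection of a function in $C_0^\infty(D)$. Hence an $(s,p)$-irregular domain violates Condition R.

\begin{Th}\label{star}
Suppose that
\begin{equation}\label{range}
n\ge2,\qquad s>\frac12,\qquad p>\frac{4n+2}{2n-1}.
\end{equation}
Then there exists a star-shaped, stably $(s,p)$-irregular domain in $\C^n$.
\end{Th}

For instance, $p=4$ is allowed in all dimensions. The singularities that we detect lie on two closed curves of strongly pseudoconvex boundary points. They can be implanted into any given domain:

\begin{Th}\label{local}
Assume \eqref{range} and let $D_0\subset\C^n$ be smoothly bounded. There is a point $O\in\partial D_0$ with the following property. For every neighborhood $V$ of $O$ there exists a stably $(s,p)$-irregular domain $D$ such that $D\setminus V=D_0\setminus V$ and $\ov D$ is diffeomorphic to $\ov D_0$.
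\end{Th}

Since Theorem~\ref{star} provides an open set, polynomial approximation gives:

\begin{Cor}\label{alg}
Assume \eqref{range}. There is a real polynomial $\rho$ on $\C^n$, with $d\rho\ne0$ on $\{\rho=0\}$, such that $\{\rho<0\}$ is a bounded, star-shaped, stably $(s,p)$-irregular domain.
\end{Cor}

Edigarian \cite{Ed} has recently shown that proper holomorphic mappings between bounded domains with real-analytic boundaries always extend holomorphically. By Corollary~\ref{alg}, the domains covered by his theorem cannot all be approximated by domains with Condition R. Our domains are not pseudoconvex, and we make no assertion about density within the pseudoconvex class. We do not know whether the bounds in \eqref{range} are optimal.

We start from a domain which is touched from outside by a complex annulus along two circles. This configuration is a variant of Barrett's \cite{Ba84}. As for worm domains \cite{Ki,Ba92}, the angle between the normals determines the exponent of the singularity. Our first step is to show that the annulus survives all small perturbations. For this we lift it to the conormal bundle, in the manner of Webster \cite{We} and Lempert \cite{Le} (section~\ref{annulus}). The perturbed domain has no symmetry, so that no Fourier decomposition of its Bergman space is available. Instead we combine Cauchy's theorem on nearby annuli with the Bergman kernels of two strongly pseudoconvex subdomains. This gives a singular function orthogonal to all bounded holomorphic functions (section~\ref{orth}). Its principal part can be made holomorphic by the results of section~\ref{dbar}. The theorems are then proved in section~\ref{proofs}.

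\section{Notation and admissible domains}

We write $Z=(Z_1,Z_2,z)\in\C\times\C\times\C^{n-2}$ and $z\cdot z'=\sum z_jz_j'$. For $n=2$, all vectors and matrices of size $n-2$ are to be omitted. Put
$$\zeta=\log Z_1\in\mathcal C:=\C/2\pi i\Z,\qquad w=1-Z_1Z_2.$$
Then $(\zeta,z,w)$ are holomorphic coordinates on $\{Z_1\neq0\}$. Define
\begin{gather*}
\Pi=\{Z: w\in(-\infty,0]\},\qquad \gamma_\pm=\{\Re\zeta=\pm1,\ z=0,\ w=0\},\\
\Xi=\{|\Re\zeta|=1,\ z=0,\ 0<w\le\tfrac12\}\cup\{|\Re\zeta|\le1,\ z=0,\ w=\tfrac12\}.
\end{gather*}
Fix $\beta\in(2\pi/5,\pi/2)$ and numbers $0<\tau_+=2\tau_-<\cos^2\beta$. Put $\nu_\pm=\sqrt{\tau_\pm(1+\tau_\pm)}$, so that
\begin{equation}\label{nu}
\tau_\pm<\nu_\pm<(1+\tau_\pm)\cos\beta.
\end{equation}
By the first inequality, the function
$$\rho_\pm=-\Re\big[e^{\mp i\beta}(2w+\tau_\pm\, z\cdot z)\big]+\nu_\pm|z|^2+(\Re\zeta\mp1)^2$$
is positive on $\Pi\setminus\gamma_\pm$.

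\begin{Def}\label{adm}
A smoothly bounded domain $D_*$ with defining function $\rho_*\in C^\infty(\C^n)$ is {\em $\beta$-admissible} if
\begin{enumerate}
\item $\rho_*=\rho_\pm$ near $\gamma_\pm$;
\item $\ov D_*\cap\Pi=\gamma_+\cup\gamma_-$;
\item $\Xi\subset D_*$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{exist}
There exists a $\beta$-admissible domain of the form $\{t\theta: |\theta|=1,\ 0\le t<R(\theta)\}$, where $R$ is smooth and positive.
\end{Lemma}

\begin{proof}
The complement of $\Pi$ is open, is star-shaped, and contains $\Xi$. Let $E$ be the set of directions of the points of $\gamma_+\cup\gamma_-$. We require that $R(\theta)>t$ whenever $t\theta\in\Xi$, and that $R(\theta)\theta\notin\Pi$ for $\theta\notin E$. For each $\theta$ these conditions define an interval of values.

The set $\ov\Xi=\Xi\cup\gamma_+\cup\gamma_-$ is compact. Hence near a point outside $E$ the conditions are met by a constant. The Euler vector field applied to $\rho_\pm$ equals $4\cos\beta>0$ on $\gamma_\pm$. Hence near $E$ they are met by the radial function of the hypersurface $\{\rho_\pm=0\}$. We patch these choices by a partition of unity, keeping the last one near $E$.
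\end{proof}

In sections \ref{annulus}--\ref{orth} we fix a $\beta$-admissible domain $D_*$ and an open ball $B\supset\ov D_*$. We consider
$$D=\{Z\in B:\rho(Z)<0\}$$
for $\rho$ sufficiently close to $\rho_*$ in $C^\infty(\ov B)$. The symbol $o(1)$ refers to $\rho\to\rho_*$. In sections \ref{annulus} and \ref{dbar}, the positive constants $c,C$ and the constants in $O(\cdot)$ and $\asymp$ do not depend on $\rho$. We put $N=20n$ and denote the Bergman projection of $D$ by $P$. Powers and logarithms are principal branches unless stated otherwise.

Let $A_L=\{\xi=x+iy\in\mathcal C:|x|\le L\}$. Denote by $\mathcal H^m_L$ the space of functions of class $C^{m,1/2}$ on $A_L$ which are holomorphic in the interior. For $u\in\mathcal H_L^m$ we write
$$u=\sum_{j\in\Z}u_je^{j\xi}=u_0+u^+(e^{\xi-L})+u^-(e^{-\xi-L}),$$
where $u^\pm$ are holomorphic in the unit disc and vanish at $0$. The triple $(u_0,u^+,u^-)$ identifies $\mathcal H_L^m$ with a Banach space independent of $L$. The boundary values of $u$ depend smoothly on this triple and on $L$. Conversely, the triple is recovered from the boundary values by Riesz projections.

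\section{Persistence of the tangent annulus}\label{annulus}

We need a standard fact on linear Riemann--Hilbert problems.

\begin{Lemma}\label{RH}
Let $\mathcal B_\pm\colon\C^l\to\R^l$ be real-linear maps whose kernels contain no complex line. Then
$$F\mapsto(\mathcal B_+F|_{x=1},\ \mathcal B_-F|_{x=-1})$$
is a Fredholm operator of index $0$ from $(\mathcal H^m_1)^l$ to $C^{m,1/2}(\partial A_1,\R^l)$.
\end{Lemma}

\begin{proof}
We have $\mathcal B_\pm=\Re M_\pm$ with $M_\pm\in GL_l(\C)$. The contribution of $F^\mp$ on the circle $x=\pm1$ is a compact operator. After dropping it, we are left with the direct sum of a real-linear map $\C^l\to\R^{2l}$ and of the maps $F^\pm\mapsto\Re M_\pm F^\pm$. The latter are isomorphisms onto the functions of mean zero, because conjugation is bounded on H\"older spaces.
\end{proof}

\begin{Prop}\label{coord}
There exist $L=1+o(1)$, $\beta_\pm=\pm\beta+o(1)$ and a diffeomorphism $\Psi\colon(\xi,v,\omega)\mapsto(\zeta,z,w)$ of $\mathcal C\times\C^{n-2}\times\C$ such that:
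\begin{enumerate}
\item $\Psi$ tends to the identity in $C^{N+3}$ on compact sets as $\rho\to\rho_*$;
\item $\Psi$ is holomorphic in $(v,\omega)$, and $\db\Psi=0$ for $|x|\le L$;
\item on the circles $\Gamma_\pm=\{x=\pm L,\ v=0,\ \omega=0\}$ one has
$$\rho\circ\Psi=0,\qquad \partial(\rho\circ\Psi)=-\lambda_\pm(y)e^{-i\beta_\pm}d\omega,\qquad\lambda_\pm(y)>0.$$
\end{enumerate}
\end{Prop}

\begin{proof}
Let $m=N+3$. The unknowns are $L\in\R$, $w_0\in\C$, functions $u,f\in\mathcal H_L^m$ and vectors $\hat z,\hat f\in(\mathcal H_L^m)^{n-2}$. Put $F=f(1+u')+\hat f\cdot\hat z'$, and let $F_0$ be its constant term. Let $\hat w\in\mathcal H_L^m$ be the primitive of $F-F_0$ with constant term $w_0$. With $\phi=(\xi+u,\hat z,\hat w)$, consider the system
\begin{gather}
f+(\rho_\zeta/\rho_w)\circ\phi=0,\qquad \hat f+(\rho_z/\rho_w)\circ\phi=0\qquad\text{on }\partial A_L,\label{sys1}\\
\Im u_0=0,\qquad \rho(\phi(L))=\rho(\phi(-L))=0.\label{sys2}
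\end{gather}
The left-hand sides are $C^1$ functions of the unknowns and of $\rho\in C^{m+5}(\ov B)$. For $\rho=\rho_*$ there is the solution with $L=1$ and all other unknowns zero. At this solution, the linearizations of \eqref{sys1} on $x=\pm1$ are
$$f-e^{\pm i\beta}(\Re u\pm\dot L),\qquad \hat f+\tau_\pm\hat z-e^{\pm i\beta}\nu_\pm\ov{\hat z}.$$
By Lemma~\ref{RH}, the first expression together with $\Im u_0$ is an operator of index $0$ in $(f,u,\dot L)$. The second is an operator of index $0$ in $(\hat f,\hat z)$. We check that both are injective.

If the first expression vanishes, then $e^{\mp i\beta}f$ is real on $x=\pm1$. Thus $f_j=e^{\pm2(i\beta-j)}\ov{f_{-j}}$ for both signs. As $e^{4(i\beta-j)}\ne1$, we get $f=0$ and hence $\Re u=-\dot Lx$. The mean of $u$ over a circle $x=\mathrm{const}$ does not depend on $x$. Therefore $\dot L=0$, and $\Im u_0=0$ gives $u=0$.

If the second expression vanishes, we subtract the two equations for the $j$th coefficients and obtain
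$$\tau_-\hat z_j=(\nu_+e^{i\beta-2j}-\nu_-e^{-i\beta+2j})\,\ov{\hat z_{-j}}.$$
Since $\cos2\beta<0$, the factor in parentheses has modulus at least $\sqrt{2\nu_+\nu_-}>\tau_-$. Applying this to $j$ and $-j$ gives $\hat z=0$, and then $\hat f=0$.

Finally, $w_0$ enters the linearized system only through the last two equations, as $-2\Re(e^{\mp i\beta}w_0)$. This is an isomorphism $\C\to\R^2$. So the full linearization is invertible, and the implicit function theorem gives a solution tending to the trivial one.

By \eqref{sys1}, on both boundary circles
$$\frac{d}{dy}\,\rho\circ\phi=2\Re\big(i(\hat w'-F)\,\rho_w\circ\phi\big)=-2\Re\big(iF_0\,\rho_w\circ\phi\big).$$
The left side has mean zero. The means of $\rho_w\circ\phi$ are $-e^{\mp i\beta}+o(1)$, and so are linearly independent over $\R$. Hence $F_0=0$. By \eqref{sys2}, $\rho\circ\phi=0$ on $\partial A_L$.

Let $\beta_\pm$ be the mean of $-\arg(-\rho_w\circ\phi)$ over $x=\pm L$. There is $g\in\mathcal H_L^m$ with $g_0=0$ and
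$$\Im g=-\arg(-\rho_w\circ\phi)-\beta_\pm\qquad\text{on }x=\pm L,$$
because these data have mean zero on each circle. Extend $u,\hat z,\hat w,\hat f,g$ to compactly supported functions on $\mathcal C$ with $C^m$ norms $o(1)$, and put
$$\Psi(\xi,v,\omega)=\big(\xi+u(\xi),\ v+\hat z(\xi),\ \hat w(\xi)+\hat f(\xi)\cdot v+e^{g(\xi)}\omega\big).$$
Properties (1) and (2) are clear. On $\Gamma_\pm$ we have
$$\partial\rho=\rho_w(dw-f\,d\zeta-\hat f\cdot dz)=\rho_we^g\,d\omega,$$
which gives (3).
\end{proof}

From now on $(\xi,v,\omega)$ are used as coordinates, and $\Gamma=\Gamma_+\cup\Gamma_-$ is regarded as a subset of $\partial D$. Fix a point $O=(\pm L+iy,0,0)\in\Gamma_\pm$. Put $a=\xi-(\pm L+iy)$ and $\|X\|=|a|+|v|+|\omega|^{1/2}$ for $X$ near $O$. The restriction of $\rho$ to $\{\omega=0\}$ vanishes on $\Gamma_\pm$ together with its differential. Hence its Hessian at $O$ does not involve $\Im a$, and
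\begin{equation}\label{taylor}
\frac{\rho(X)}{\lambda_\pm(y)}=\rho_0(X)+O(\|X\|^3),\qquad
\rho_0=-2\Re(e^{-i\beta_\pm}\omega)+Q(a+\bar a,v,\bar v).
\end{equation}
Here $Q=Q_{\pm,y}$ is a complex quadratic form in its $2n-3$ arguments. Its coefficients are, as functions of $y$, $o(1)$-close in $C^{N+1}$ to those of
\begin{equation}\label{Q}
\tfrac14(a+\bar a)^2+\nu_\pm\,v\cdot\bar v-\tfrac12\tau_\pm\big(e^{\mp i\beta}v\cdot v+e^{\pm i\beta}\bar v\cdot\bar v\big).
\end{equation}
By \eqref{nu}, $Q$ is positive definite in $(\Re a,v)$. Its Hermitian part is positive definite in $(a,v)$.

For $n\ge3$ we also have to match the second order terms in $v$ along the annulus. Let $S$ be a symmetric matrix near $I$. Consider the quadratic polynomial
\begin{equation}\label{F}
\mathcal F(\eta,t)=\tfrac12e^{-i\beta_\pm}St\cdot t-Q(i\eta+b,t,\bar v),\qquad(\eta,t)\in\C\times\C^{n-2},
\end{equation}
with parameters $b$ and $\bar v$. The symmetric matrix $M$ of its quadratic part is close to
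\begin{equation}\label{M}
\operatorname{diag}\big(\tfrac14,\ \tfrac12(1+\tau_\pm)e^{\mp i\beta}I\big),
\end{equation}
so $\Re M>0$. The unique critical value of $\mathcal F$ does not depend on $b$, as one sees by translating $\eta$. It is therefore a quadratic form in $\bar v$, which we write as
\begin{equation}\label{crit}
-\tfrac12e^{i\beta_\pm}\,\ov{q_\pm(y,S)v\cdot v}
\end{equation}
with a symmetric matrix $q_\pm(y,S)$.

\begin{Lemma}\label{match}
There exist symmetric matrices $S=I+o(1)$ and $q=o(1)$ with entries in $\mathcal H_L^N$ such that $q=q_\pm(y,S)$ on $x=\pm L$.
\end{Lemma}

\begin{proof}
For the form \eqref{Q}, a direct computation gives
$$\ov{q_\pm(y,S)}=\nu_\pm^2(S+\tau_\pm I)^{-1}-\tau_\pm I.$$
Thus $(S,q)=(I,0)$ is a solution. The linearization of the conjugate equation is $\bar{\dot q}+\theta_\pm\dot S$ with $\theta_\pm=\tau_\pm/(1+\tau_\pm)$. It has index $0$ by Lemma~\ref{RH}. On its kernel,
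$$\theta_+e^{2j}\dot S_j=-\ov{\dot q_{-j}}=\theta_-e^{-2j}\dot S_j.$$
Since $1<\theta_+/\theta_-<2$, the kernel is zero. We apply the implicit function theorem, with $L$, $\beta_\pm$ and the coefficients of $Q$ as parameters.
\end{proof}

\section{Holomorphic functions with prescribed singularities}\label{dbar}

Extend $q$ to $\mathcal C$ with $C^N$ norm $o(1)$. Fix a smooth function $\chi$ on $\R$ which equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac13,\infty)$. Define
$$W_0=\omega-\tfrac12q(\xi)v\cdot v,\qquad W=w+\chi(\Re w)(W_0-w),\qquad d=\max(|x|-L,0).$$
The set $U=\ov B\cap\{\Re w\le\frac13\}$ is compact in $\{Z_1\ne0\}$. Thus $W$ is defined on $\ov B$, and $W-w=o(1)$ in $C^N(\ov B)$. The forms $\db\xi$ and $\db W_0$ vanish where $d=0$. By Taylor's formula in $x$,
\begin{equation}\label{flat}
|\db\xi|+|\partial\db\xi|+|\db W_0|+|\partial\db W_0|\le o(1)\,d^{N-2}\qquad\text{on }U.
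\end{equation}

\begin{Lemma}\label{W}
The zero set of $W$ in $\ov D$ is $\Gamma$. Moreover:
\begin{enumerate}
\item $|x\mp L|^2+|v|^2+|\omega|\asymp|W|$ on $\ov D$ near $\Gamma_\pm$;
\item $|\arg W|\le\pi-c$ on $D$, and $d^2\le C|W|$ on $D\cap U$;
\item $|W|^{-t}\in L^1(D)$ if and only if $t<n+\frac12$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\ell^2=|x\mp L|^2+|v|^2$ and use \eqref{taylor} with $y=\Im\xi$. Recall that $Q$ is positive definite and $q=o(1)$. In a small fixed neighborhood of $\gamma_\pm$ we obtain
\begin{align*}
\ov D&\subset\{\Re(e^{-i\beta_\pm}W)\ge c\ell^2-C|W|^{3/2}\},\\
D&\supset\{\Re(e^{-i\beta_\pm}W)>C\ell^2+C|W|^{3/2}\}.
\end{align*}
The first inclusion gives $\ell^2\le C|W|$ and $|\arg W|\le|\beta_\pm|+\pi/2+C|W|^{1/2}$. On the rest of $\ov D$, the values of $W$ stay at a fixed distance from $(-\infty,0]$ by Definition~\ref{adm}(2). This proves all assertions except (3). The two inclusions also show that the volume of $D\cap\{|W|<\delta\}$ is comparable to $\delta^2\delta^{(2n-3)/2}=\delta^{n+1/2}$ for small $\delta$. This gives (3).
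\end{proof}

Since $D$ is not pseudoconvex, we solve the $\db$-equation on a larger set.

\begin{Lemma}\label{Omega}
There is a pseudoconvex open set $\Omega$ with $D\subset\Omega\subset B$ such that:
\begin{enumerate}
\item $W\notin(-\infty,0]$ on $\Omega$, and $d^6\le C|W|$ on $\Omega\cap U$;
\item for every $Y\in D$, the ball of radius $c|W(Y)|$ about $Y$ lies in $\Omega$, and $|W|\asymp|W(Y)|$ on this ball.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $U$ consider the $C^2$ function $\psi=\eps d^3(C_1+|Z|^2)$, where $C_1=1+3\max_{\ov B}|Z|^2$. The number $\eps>0$ is small and independent of $\rho$; in particular $\psi\le\frac14$. The mixed term in the Levi form of $\psi/\eps$ on a vector $V$ is bounded by
$$6d^2|\partial d(V)|\,|Z|\,|V|\le\tfrac12d^3|V|^2+18d|Z|^2|\partial d(V)|^2.$$
Together with \eqref{flat}, this shows that the Levi form of $\psi$ is at least $\frac14\eps d^3|V|^2$.

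The function $\Re\sqrt W$ is continuous and nonnegative. Put
$$\Sigma=\{Z\in\ov B:\Re w\le\tfrac14,\ \Re\sqrt W\le\psi\},\qquad\Omega=B\setminus\Sigma.$$
On $\Omega\cap\{\Re w\le\frac14\}$ we have $\Re\sqrt W>\psi\ge\eps d^3$. On the rest of $\Omega$ we have $\Re W\ge\frac18$. This proves (1).

On $\Sigma$ we have $\Re W\le\frac1{16}$, so $\Sigma$ is a compact subset of $\{\Re w<\frac14\}$. On $\Omega\cap\{\Re w<\frac14\}$, the Levi form of $\Re\sqrt W$ has norm at most
$$o(1)\,d^{N-2}|W|^{-3/2}\le o(1)\,d^{N-11}.$$
Hence $\psi-\Re\sqrt W$ is a negative plurisubharmonic function there, and it tends to $0$ at $\Sigma$. It follows that $\Omega$ is locally pseudoconvex, and therefore pseudoconvex.

Let $Y\in D$. For small $c$, the ball in (2) lies in $B$. By Lemma~\ref{W}(2), on this ball $\Re\sqrt W\asymp|W|^{1/2}\asymp|W(Y)|^{1/2}$. If the ball meets $\{\Re w\le\frac14\}$, then it lies in $U$, and $\psi\le C\eps|W(Y)|^{3/2}$ on it. So it misses $\Sigma$ when $\eps$ is small.
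\end{proof}

\begin{Lemma}\label{correct}
Let $F\in C^1(\Omega)$ satisfy $|\db F|\le\delta|W|^n$ for some $\delta>0$. Then there is a holomorphic function $\tilde F$ on $D$ with $|F-\tilde F|\le C\delta$ on $D$.
\end{Lemma}

\begin{proof}
Since $N-2\ge18n$, Lemma~\ref{Omega} gives
\begin{equation}\label{dW}
d^{N-2}\le C|W|^{3n}\qquad\text{on }\Omega\cap U.
\end{equation}
We claim that $\partial\db\log|W|=o(1)$ on $\Omega$. Where $\Re w\le\frac14$, this follows from \eqref{flat} and \eqref{dW}. Elsewhere it follows from $|W|\ge\frac18$ and $W-w=o(1)$. Hence $2n\log|W|+|Z|^2$ is plurisubharmonic on $\Omega$.

On a bounded pseudoconvex open set, $\db$ is solvable in $L^2$ with any plurisubharmonic weight, with a constant depending only on the diameter \cite{Ho}. We obtain $u$ with
$$\db u=\db F,\qquad\int_\Omega|u|^2|W|^{-2n}\,dV\le C\delta^2.$$
On a ball $B'$ with center $Y$ and radius $\varrho$ one has the elementary estimate (see \cite{HW})
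$$|u(Y)|\le C\big(\varrho^{-n}\|u\|_{L^2(B')}+\varrho\sup\nolimits_{B'}|\db u|\big).$$
With $\varrho=c|W(Y)|$ it gives $|u|\le C\delta$ on $D$. Put $\tilde F=F-u$.
\end{proof}

The next lemma uses a holomorphic multiplier of small argument. The same device, for vector fields, is familiar from \cite{Ba86} and \cite[\S6]{BS2}.

\begin{Lemma}\label{weight}
There is a holomorphic function $\Theta$ on $D$ with $\Re\Theta\asymp|\Theta|\asymp|W|^{1/4}$. Moreover,
$$\big\||W|^{1/8}Pf\big\|_{L^2(D)}\le C\big\||W|^{1/8}f\big\|_{L^2(D)},\qquad f\in L^2(D).$$
\end{Lemma}

\begin{proof}
As in the preceding proof, $|\db\log W|\le o(1)|W|^n$ on $\Omega$. Lemma~\ref{correct} gives a holomorphic $\tilde F$ with $|\tilde F-\log W|\le1$ on $D$. Then $\Theta=e^{\tilde F/4}$ satisfies $|\arg\Theta|\le(\pi+1)/4<\pi/2$, which proves the first assertion. Since $\Theta Pf$ is holomorphic and square integrable,
$$\int_D|Pf|^2\,\ov\Theta\,dV=\int_Df\,\ov{\Theta Pf}\,dV.$$
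Take real parts and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{An orthogonality relation}\label{orth}

In this section constants may depend on $\rho$, unless stated otherwise.

We first choose smoothly bounded strongly pseudoconvex domains $D_\pm\subset D$ which have disjoint closures and coincide with $D$ near $\Gamma_\pm$. Let $\vartheta=|w|^2+|z|^2+(\Re\zeta\mp1)^2$. For a small fixed $\delta$, the function $e^\rho-1$ is strictly plurisubharmonic on $\{\vartheta<3\delta\}$. Add to it $C_2\chi_1(\vartheta)$, where $\chi_1\ge0$ is smooth, convex, and vanishes exactly on $(-\infty,\delta]$. By Sard's theorem, for almost all large $C_2$ the sum is negative on a smoothly bounded set. We take its component adjacent to $\Gamma_\pm$.

We use the following facts about the Bergman kernel $K_\pm$ of $D_\pm$. It is smooth on $\ov D_\pm\times\ov D_\pm$ off the boundary diagonal \cite{Ke}. Near the points $(O,O)$ with $O\in\Gamma_\pm$, one has by \cite{Fe,BSj}
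\begin{equation}\label{fef}
K_\pm=J\,\Phi^{-n-1}+J'\log\Phi.
\end{equation}
Here $J,J',\Phi$ are smooth, $J(O,O)>0$ and $\Phi(X,X)=1-e^{\rho(X)}$. The forms $\db_X\Phi(X,Y)$ and $\partial_Y\Phi(X,Y)$ vanish to infinite order on the diagonal.

With $S$ as in Lemma~\ref{match}, consider the family of holomorphic annuli
$$X(\xi,t,r)=\Psi\big(\xi,\ t,\ r+\tfrac12S(\xi)t\cdot t\big),\qquad\xi\in A_L,$$
with parameters $t\in\R^{n-2}$ and $r>0$.

\begin{Lemma}\label{cauchy}
There is $\eps>0$ such that, for $|t|\le\eps$ and $0<r\le\eps$, the curves $X(\pm L+iy,t,r)$ lie in $D_\pm$, and
\begin{equation}\label{period}
\int_{x=L}h(X(\xi,t,r))\mu(\xi)\,dy=\int_{x=-L}h(X(\xi,t,r))\mu(\xi)\,dy
\end{equation}
for all holomorphic functions $h$ on $D$ and all $\mu\in\mathcal H^1_L$.
\end{Lemma}

\begin{proof}
By \eqref{Q} and the second inequality in \eqref{nu},
\begin{equation}\label{inside}
2r\cos\beta_\pm+\Re(e^{-i\beta_\pm}St\cdot t)-Q(0,t,t)\ge c(r+|t|^2),
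\end{equation}
with $c$ independent of $\rho$. By \eqref{taylor}, both curves lie in $D$ when $r+|t|^2$ is positive and less than a fixed constant. Definition~\ref{adm}(3) and compactness now show that, for small $t$, they lie in $D$ for all $0<r\le\frac12$. For the same reason the whole annulus lies in $D$ when $r$ is near $\frac12$. For these $r$, \eqref{period} is Cauchy's theorem. Both sides are real-analytic in $r\in(0,\frac12]$, so they agree on this interval.
\end{proof}

Let $\alpha\in\C$ satisfy $\frac12<\Re\alpha<\frac58$, and put
$$\sigma=\frac n2+\frac14+\alpha,\qquad\kappa=\frac54-\alpha.$$
Then $\Re\kappa>0$ and $1<\Re\sigma<n$. For $\mu\in\mathcal H_L^1$ and $Y\in D_\pm$ define
\begin{equation}\label{k}
k_\pm(Y)=\int_0^\eps\int_{|t|\le\eps}\int_{x=\pm L}K_\pm(X(\xi,t,r),Y)\,\mu(\xi)\,r^{\kappa-1}\,dy\,dt\,dr.
\end{equation}
Put $k_\pm=0$ on $D\setminus D_\pm$. Finally, for $O=(\pm L+iy,0,0)$ let
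$$\Lambda_\pm(y)=J(O,O)\,\lambda_\pm(y)^{-n-1}(\det M)^{-1/2}.$$
Here $M$ is the matrix of the quadratic part of \eqref{F} for $S=S(\pm L+iy)$. We use the branch of the root on $\{\Re M>0\}$ which is positive on real matrices. The function $\Lambda_\pm$ is of class $C^N$. By \eqref{M}, it has a periodic logarithm with
\begin{equation}\label{arg}
\Im\log\Lambda_\pm=\pm\tfrac12(n-2)\beta+o(1).
\end{equation}

\begin{Lemma}\label{asym}
The integral of the absolute value of the integrand in \eqref{k} is at most $C|W(Y)|^{-\Re\sigma}$. For $Y=(x+iy,v,\omega)\in D$ near $\Gamma_\pm$,
$$k_\pm(Y)=C_0\,\Lambda_\pm(y)\,\mu(\pm L+iy)\,e^{i\beta_\pm(\kappa-\sigma)}\,\ov W^{\,-\sigma}+O\big(|W|^{\frac12-\Re\sigma}\big).$$
The constant $C_0\ne0$ depends only on $n$ and $\alpha$.
\end{Lemma}

\begin{proof}
The closure of the set of points $X$ in \eqref{k} meets $\partial D_\pm$ only in $\Gamma_\pm$. Hence $K_\pm(X,Y)$ is bounded when $Y$ stays away from $\Gamma_\pm$, and it suffices to consider $Y$ close to $\Gamma_\pm$.

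We expand at $O=(\pm L+iy,0,0)$, where $y$ is the coordinate of $Y$. The coordinate $a$ of $Y$ is then the real number $b=x\mp L$. By Lemma~\ref{W}, $R:=\|Y\|\asymp|W(Y)|^{1/2}$. By \eqref{taylor}, we can replace $\omega$ with $\tilde\omega=\omega+CR^3e^{i\beta_\pm}$ so that the new point $\tilde Y$ satisfies $\rho_0(\tilde Y)<0$.

Write the variable of integration as $\xi=\pm L+i(y+\eta)$ with $|\eta|\le\pi$, and put $T=|\eta|+|t|+r^{1/2}$. The Taylor series of $\Phi$ at $(O,O)$ is the polarization of that of $1-e^\rho$, and the $2$-jet of $\Psi$ at $O$ is holomorphic. Hence \eqref{taylor} gives
\begin{equation}\label{Phi}
\frac{\Phi(X,Y)}{\lambda_\pm(y)}=\Phi_0+O\big((R+T)^3\big),\qquad
\Phi_0=e^{-i\beta_\pm}r+e^{i\beta_\pm}\ov{\tilde\omega}+\mathcal F(\eta,t).
\end{equation}
Here $\mathcal F$ is given by \eqref{F} with $S=S(\pm L+iy)$.

The quantity $2\Re\Phi_0$ is the sum of three terms: the left side of \eqref{inside}, the number $-\rho_0(\tilde Y)$, and the Hermitian part of $Q$ evaluated at $(i\eta-b,t-v)$. Thus
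\begin{equation}\label{re}
2\Re\Phi_0\ge-\rho_0(\tilde Y)+c\big(r+|t|^2+\eta^2+b^2+|t-v|^2\big).
\end{equation}
Regard $\Phi_0$ as a function of $(\eta,t,r,b,v,\tilde\omega)$ on the closed set $r\ge0$, $\rho_0(\tilde Y)\le0$. If $\Phi_0=0$, then \eqref{re} shows that $\eta,t,r,b,v$ vanish, and so does $\tilde\omega$. By weighted homogeneity and compactness, $|\Phi_0|\asymp(R+T)^2$ uniformly in $y$.

For small $R+T$, it now follows from \eqref{fef} and \eqref{Phi} that
$$K_\pm(X,Y)\mu(\xi)=J(O,O)\lambda_\pm(y)^{-n-1}\mu(\pm L+iy)\,\Phi_0^{-n-1}+O\big((R+T)^{-2n-1}\big).$$
The image of the measure $r^{\Re\kappa-1}d\eta\,dt\,dr$ under $T$ is a multiple of $T^{2n+1-2\Re\sigma}dT$. So the absolute value of the main term has integral $O(R^{-2\Re\sigma})$, and the error term has integral $O(R^{1-2\Re\sigma})$. The region where $T$ exceeds a small constant contributes $O(1)$ both to \eqref{k} and to
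$$I=\int_0^\infty\int_{\R^{n-1}}\Phi_0^{-n-1}r^{\kappa-1}\,d\eta\,dt\,dr.$$
It remains to compute $I$.

Put $\tilde W=\tilde\omega-\frac12q(\pm L+iy)v\cdot v$. Then $\tilde W=W(Y)+O(R^3)$. Also $\Re(e^{-i\beta_\pm}\tilde W)>0$, because $\rho_0(\tilde Y)<0$ and $q=o(1)$. Insert
$$\Phi_0^{-n-1}=\frac1{n!}\int_0^\infty l^ne^{-l\Phi_0}\,dl.$$
Fubini's theorem applies by \eqref{re}. The integral in $r$ is $\mathbf\Gamma(\kappa)\,l^{-\kappa}e^{i\beta_\pm\kappa}$, where $\mathbf\Gamma$ is Euler's function. The integral in $(\eta,t)$ is Gaussian. By \eqref{crit} and Lemma~\ref{match}, it contributes, together with the factor containing $\tilde\omega$,
$$(\pi/l)^{(n-1)/2}(\det M)^{-1/2}\exp\big(-l\,e^{i\beta_\pm}\ov{\tilde W}\big).$$
Since $n+1-\kappa-\frac{n-1}2=\sigma$, integration in $l$ gives
$$I=C_0(\det M)^{-1/2}e^{i\beta_\pm(\kappa-\sigma)}\,\ov{\tilde W}^{\,-\sigma},\qquad
C_0=\frac{\pi^{(n-1)/2}\,\mathbf\Gamma(\kappa)\mathbf\Gamma(\sigma)}{n!}.$$
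Replacing $\tilde W$ with $W(Y)$ changes this by $O(R^{1-2\Re\sigma})$.
\end{proof}

We now choose $\alpha$ and $\mu$ so that the two principal terms come from a single holomorphic function.

\begin{Prop}\label{G}
There exist $\alpha\in\C$ with $\Re\alpha=\pi/(4\beta)+o(1)$, a holomorphic function $G$ on $D$ and a measurable function $E$ on $D$ such that:
\begin{enumerate}
\item $|G|\le C|W|^{-\Re\sigma}$ on $D$, and $|G|\ge c|W|^{-\Re\sigma}$ near $\Gamma$;
\item $|E|\le C|W|^{\frac12-\Re\sigma}$ on $D$;
\item $\int_DG\bar h\,dV=\int_DE\bar h\,dV$ for every holomorphic $h\in L^2(D)$ with
\begin{equation}\label{int}
\int_D|h|\,|W|^{-\Re\sigma}\,dV<\infty.
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
The functions $\Lambda_\pm$ do not depend on $\alpha$. Denote the mean in $y$ by $\langle\cdot\rangle$ and define $\alpha$ by
$$\langle\log\Lambda_+\rangle-\langle\log\Lambda_-\rangle+i(\beta_+-\beta_-)\big(1-\tfrac n2-2\alpha\big)=-i\pi.$$
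Taking imaginary parts and using \eqref{arg}, we get $\Re\alpha=\pi/(4\beta)+o(1)$. This lies in $(\frac12,\frac58)$ by the choice of $\beta$.

Since $\kappa-\sigma=1-\frac n2-2\alpha$, the boundary data
$$\log\Lambda_++i\beta_+(\kappa-\sigma)\ \text{ on }x=L,\qquad
\log\Lambda_-+i\beta_-(\kappa-\sigma)-i\pi\ \text{ on }x=-L$$
have equal means. Their harmonic extension to $A_L$ therefore has no term linear in $x$. So it can be written as $\bar f_2-f_1$ with $f_1,f_2\in\mathcal H_L^{N-1}$. With $\mu=e^{f_1}$ we obtain
$$\Lambda_\pm\,\mu\,e^{i\beta_\pm(\kappa-\sigma)}=\pm e^{\bar f_2}\qquad\text{on }x=\pm L.$$

Extend $f_2$ to a $C^{N-1}$ function on $\mathcal C$ and put
$$k=k_+-k_-,\qquad F=\ov{C_0}\,\chi(\Re w)\,e^{f_2(\xi)}\,W^{-\bar\sigma}.$$
By Lemmata~\ref{asym} and \ref{W}(1), $F-\bar k=O(|W|^{\frac12-\Re\sigma})$ on $D$. We have $\partial f_2/\partial\bar\xi=O(d^{N-2})$. Hence, by \eqref{flat} and \eqref{dW},
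$$|\db F|\le C|W|^{3n-1-\Re\sigma}\le C|W|^n\qquad\text{on }\Omega.$$
Lemma~\ref{correct} gives a holomorphic function $G$ such that $G-F$ is bounded on $D$. Then $G$ and $E=G-\bar k$ satisfy (1) and (2).

Let $h$ be as in (3). By the first assertion of Lemma~\ref{asym} we may apply Fubini's theorem, and the reproducing property of $K_\pm$ gives
$$\int_Dhk_\pm\,dV=\int_0^\eps\int_{|t|\le\eps}\int_{x=\pm L}h(X(\xi,t,r))\mu(\xi)r^{\kappa-1}\,dy\,dt\,dr.$$
By Lemma~\ref{cauchy}, $\int_Dhk\,dV=0$. The conjugate of this equation is (3).
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{Prop}\label{final}
Assume \eqref{range}. If $\beta$ is sufficiently close to $\pi/2$, then every $\beta$-admissible domain is stably $(s,p)$-irregular.
\end{Prop}

\begin{proof}
We may assume that $s<1$. Let $p'$ be the exponent conjugate to $p$. The condition on $p$ means that $p'(\frac n2+\frac34)<n+\frac12$. Choose first $\beta$ close to $\pi/2$ and then $\rho$ close to $\rho_*$. The number $\alpha$ of Proposition~\ref{G} then satisfies
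\begin{equation}\label{choice}
\tfrac12<\Re\alpha<\min\big(s,\tfrac58\big),\qquad p'\Re\sigma<n+\tfrac12.
\end{equation}
By Proposition~\ref{G} and Lemma~\ref{W}(3),
$$|W|^{1/8}E\in L^2(D),\qquad |W|^{1/8}G\notin L^2(D).$$

Let $E_j$ be equal to $E$ where $|W|>1/j$ and to $0$ elsewhere. By Lemma~\ref{weight}, the functions $PE_j$ converge in $L^2(D,|W|^{1/4}dV)$, and hence locally uniformly, to a holomorphic function $G_0$. Since $|W|^{1/8}G_0\in L^2(D)$, the analytic set $\{G=G_0\}$ is a proper subset of $D$.

We claim that this set contains every point $Z^0$ for which $h=K_D(\cdot,Z^0)$ satisfies \eqref{int}. For $\delta>0$ put
$$G_\delta=G\cdot\Big(\frac{\Theta}{\Theta+\delta}\Big)^{4n}.$$
This function is holomorphic. It is bounded, because $|\Theta|^{4n}\asymp|W|^n$ and $\Re\sigma<n$. Hence $G_\delta(Z^0)=\int_DG_\delta\bar h\,dV$. Since $\Re\Theta>0$, we have $|G_\delta|\le|G|$. Let $\delta\to0$. Dominated convergence and Proposition~\ref{G}(3) give
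$$G(Z^0)=\int_DG\bar h\,dV=\int_DE\bar h\,dV=\lim_{j\to\infty}PE_j(Z^0)=G_0(Z^0),$$
as claimed.

It remains to check that \eqref{int} holds whenever $h\in L^p(D)$ or $h\in H^s(D)$. In the first case this follows from H\"older's inequality, \eqref{choice} and Lemma~\ref{W}(3).

In the second case, extend $h$ to a function in $H^s(\C^n)$, cut it off near $\Gamma$, and use $(\xi,v,W)$ as coordinates there. Hardy's inequality \cite{He} states that
$$\big\||W|^{-s}u\big\|_{L^2(\C)}\le C\|u\|_{H^s(\C)},\qquad 0<s<1,$$
for functions $u$ of $W\in\C$. Applying it for fixed $(\xi,v)$ and integrating, we get $|W|^{-s}h\in L^2(D)$. Since $\Re\alpha<s$, also $|W|^{s-\Re\sigma}\in L^2(D)$. This gives \eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{main}} and {\rm\ref{star}}]
Theorem~\ref{star} follows from Lemma~\ref{exist} and Proposition~\ref{final}. It implies Theorem~\ref{main}, since $(s,p)$-irregular domains violate Condition R.
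\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{local}}]
We attach a small copy of a fixed example to $D_0$, as Boas did in \cite{Bo} for zeros of the Bergman kernel. Choose $\beta$ as in Proposition~\ref{final} and $D_*$ as in Lemma~\ref{exist}. Introduce linear coordinates $(a,b)\in\C\times\C^{n-1}$ by
$$Z_1=i(a+b_1),\qquad Z_2=i(a-b_1),\qquad z=(b_2,\ldots,b_{n-1}).$$
On $\Pi$ we have $a^2=b_1^2-t$ with $t\ge1$. Hence $2(\Re a)^2=|a^2|+\Re(a^2)\le2|b_1|^2$ there. So for large $R$ the paraboloid $\mathcal P=\{\Re a\ge R+|b|^2\}$ is disjoint from $\Pi\cup\ov D_*$.

Let $O$ be a point of $\ov D_0$ farthest from the origin. Then $D_0$ lies in a ball whose boundary passes through $O$. The assertion is invariant under complex affine maps, so we may assume that $\ov D_0\subset\mathcal P$ and $O=(R,0)$. Apply to $D_0$ and $V$ a dilation $(a-R,b)\mapsto(t^2(a-R),tb)$ with large $t$. It preserves $\mathcal P$, and afterwards $V$ contains a ball about the origin which contains $\ov D_*$ and $O$.

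The segment of the positive $a$-axis from $\partial D_*$ to $O$ lies in $V\setminus\Pi$. It meets $\ov D_*\cup\ov D_0$ only at its endpoints, where it is transversal to the boundaries. Join the two domains by a thin tube along this segment and smooth the corners. The resulting domain is $\beta$-admissible and coincides with $D_0$ outside $V$. Its closure is the boundary connected sum of $\ov D_0$ and a closed ball, and so is diffeomorphic to $\ov D_0$. Proposition~\ref{final} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{alg}}]
Take $\beta$ and $D_*$ as in the preceding proof, and let $B=\{|Z|<R\}$ contain $\ov D_*$. Approximate $\rho_*$ in $C^\infty(\{|Z|\le3R\})$ by a real polynomial and add $(|Z|/2R)^{2j}$. For large $j$ the sum $\rho$ is positive outside $B$ and close to $\rho_*$ on $\ov B$. The boundary of $\{\rho<0\}$ is still a smooth radial graph. This domain is stably $(s,p)$-irregular by Proposition~\ref{final}.
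\end{proof}

\end{document}
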